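\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A short proof of scattering for stochastic NLS]{A short proof of scattering for stochastic nonlinear Schr\"odinger equations with a multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan and Zhao on spacetime bounds and scattering for the 3D mass critical stochastic NLS whose multiplicative noise decays like an arbitrarily small power of time. The proof closes a single estimate, in $L_\omega^2L_t^2L_x^6$, using only the free propagator. It gives every admissible pair, including the endpoint, and also covers small noise without time decay.
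\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
This article concerns the defocusing mass critical equation on $\R^3$
\begin{equation}\label{eq: snls}
\begin{cases}
du=i\big(\Delta u-N(u)\big)dt-iGu\,dB_t-\frac12G^2u\,dt,\\
u(0)=u_0\in L_\omega^\infty L_x^2,
\end{cases}
\end{equation}
where
\[
N(u)=|u|^{4/3}u,\qquad G(t,x)=\langle t\rangle^{-\gamma}V(x).
\]
Here $V$ is a real Schwartz function, $B_t$ is a real Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions, $u_0$ is $\mathcal F_0$-measurable, and the equation is in It\^o form.\footnote{The opposite sign in front of $\Delta u-N(u)$, displayed in \cite[(1.1)]{FZ}, is obtained by replacing $(u,B)$ with $(\bar u,-B)$. Our sign is the one for which the free flow is $e^{it\Delta}$.} Put $M=\|u_0\|_{L_\omega^\infty L_x^2}$.

Equation \eqref{eq: snls} has a unique global adapted solution. Almost surely, it is continuous in $L^2_x$, belongs to $L_t^2L_x^6$ on bounded time intervals, and conserves mass:
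\begin{equation}\label{eq: mass}
\|u(t)\|_{L_x^2}=\|u_0\|_{L_x^2}\le M\qquad\text{for all }t\ge0.
\end{equation}
See \cite{Zhang}.\footnote{The data in \cite{Zhang} are deterministic; for random data one conditions on $\mathcal F_0$.} We take no quantitative spacetime bound from this theory, and local existence would in fact be enough (Remark \ref{rem: local}).

\begin{theorem}\label{thm: main}
Let $\gamma>0$ and let $u$ solve \eqref{eq: snls}. For every admissible pair $(\alpha,\beta)$, $2\le\alpha\le\infty$,
\begin{equation}\label{eq: bound}
\|u\|_{L_\omega^\alpha L_t^\alpha L_x^\beta([0,\infty)\times\R^3)}\lesssim_{M,V,\gamma,\alpha}1.
\end{equation}
Moreover, there is $u^+\in L_\omega^\infty L_x^2$ such that
\begin{equation}\label{eq: scatter}
\|u(t)-e^{it\Delta}u^+\|_{L_x^2}\longrightarrow0\qquad\text{as }t\to\infty
\end{equation}
almost surely, in probability, and in $L_\omega^\rho$ for every $1\le\rho<\infty$.

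The same conclusions hold for $\gamma=0$ if $\|V\|_{L_x^3}$ is small enough in terms of $M$.
\end{theorem}

The main theorem of Fan and Zhao \cite[Theorem 1.1]{FZ} is the case $\gamma>0$, $\alpha>4$, with convergence in $L^\rho_\omega$ for some $\rho>1$. Our purpose is to simplify its proof. The wider range in Theorem \ref{thm: main} costs no extra work.

\subsection{Background}
Without noise, scattering for all $L^2$ data is a theorem of Dodson \cite{Dodson}, which we use as a black box, as does \cite{FZ}. The $L^2$ theory with multiplicative noise goes back to de Bouard and Debussche \cite{dBD}. Global solutions at the critical power were constructed by Fan and Xu \cite{FX1} in one dimension and by Zhang \cite{Zhang} in all dimensions. Scattering for noise of finite quadratic variation, which here means $\gamma>1/2$, is studied in \cite{HRZ,Zhang}. An energy critical analogue for jump noise, with a square integrable time coefficient, appears in \cite{LXYZ}.

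The two closest works are \cite{FZ} and its sequel by Fan, Xu and Zhao \cite{FXZ}. In \cite{FZ} the It\^o correction is moved into the linear operator, so dispersive and Strichartz estimates, global bounds and stability are all needed for a damped equation. A bootstrap gives \eqref{eq: bound} near $(\alpha,\beta)=(4,3)$. To get scattering, the solution is then split in two, and its time integrability is improved in a number of rounds of order $1/\gamma$. The paper \cite{FXZ} treats small noise with $\gamma=0$. It keeps the damped propagator and the splitting, and adds local smoothing estimates and a second expansion of the Duhamel formula. Its Section 1.3 points out the relevance of the endpoint $(2,6)$ and leaves that case open. By proving the endpoint bound directly, we can do without the damped equation, local smoothing, the splitting and the iteration.

Several ideas below are borrowed. The maximal function of the stochastic convolution, the pathwise subdivision of time, and stability under errors measured in a Strichartz norm come from Fan and Xu \cite{FX1,FX2}. They are also used in \cite{FZ}, as is the absorption of the noise at late times. Combining Burkholder's inequality with the homogeneous Strichartz estimate is the idea of Brze\'zniak and Millet \cite{BM}; see also Hornung \cite{Hor}. Lemma \ref{lem: noise} is a maximal form of their estimate. Treating a localized potential through $L_t^2$ estimates is familiar in the deterministic theory, see for instance \cite{RS}. What we add is the observation that these steps fit together in the one norm $L_\omega^2L_t^2L_x^6$, with a short proof of stability in $L^2_tL^6_x$.

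\subsection{Notations}
We set $\langle t\rangle=(1+t^2)^{1/2}$, $S(t)=e^{it\Delta}$ and $\|f\|_p=\|f\|_{L^p(\R^3)}$, allowing the value $+\infty$. A pair $(\alpha,\beta)$ is admissible if $2\le\alpha\le\infty$ and $\frac2\alpha+\frac3\beta=\frac32$. Primes denote dual exponents. The constant in $\lesssim$ depends only on the parameters shown as subscripts. Finally,
\[
\|u\|_{X[a,b]}=\Big(\int_a^b\|u(t)\|_6^2\,dt\Big)^{1/2}.
\]

\section{Preliminary}
We quote three results. The first is Burkholder's inequality for second moments, see \cite[Theorem 2.4]{Brz}.

\begin{lemma}[Burkholder inequality]
Let $\sigma$ be a progressively measurable $L_x^2$-valued process with $\E\int_0^t\|\sigma(s)\|_2^2\,ds<\infty$. Then\footnote{If the right side is finite, the stochastic integral also exists in $L_x^6$. Pairing with countably many test functions shows that the two integrals are indistinguishable.}
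\begin{equation}\label{eq: burk}
\E\sup_{0\le r\le t}\Big\|\int_0^r\sigma(s)\,dB_s\Big\|_6^2\lesssim\E\int_0^t\|\sigma(s)\|_6^2\,ds.
\end{equation}
\end{lemma}

\begin{lemma}[Strichartz estimates, \cite{KT}]
For admissible $(q,r)$ and all $a<b$,
\begin{gather}
\|S(t)f\|_{L_t^2L_x^6(\R\times\R^3)}\lesssim\|f\|_2,\label{eq: str1}\\
\Big\|\int_a^tS(t-s)F(s)\,ds\Big\|_{X[a,b]}+\Big\|\int_a^bS(-s)F(s)\,ds\Big\|_2
\lesssim_q\|F\|_{L_t^{q'}L_x^{r'}([a,b]\times\R^3)}.\label{eq: str2}
\end{gather}
\end{lemma}

\begin{theorem}[Dodson, \cite{Dodson}]\label{thm: dodson}
For every $M$ there is $K=K(M)<\infty$ such that, whenever $\|f\|_2\le M$, the solution of $iw_t+\Delta w=N(w)$, $w(a)=f$, is global, conserves mass, and satisfies $\|w\|_{L_t^2L_x^6(\R\times\R^3)}\le K$.
\end{theorem}

This bound is usually stated in $L_{t,x}^{10/3}$. The form above follows from \eqref{eq: str1} and \eqref{eq: str2} with $q=r=10/3$.

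We also need one elementary inequality. We have
\[
|N(f)-N(g)|\lesssim(|f|+|g|)^{1/3}\cdot(|f|+|g|)\cdot|f-g|.
\]
Placing each of the three factors in $L^6_x$ gives, for $\|f\|_2,\|g\|_2\le M$,
\begin{equation}\label{eq: N}
\|N(f)-N(g)\|_2\lesssim M^{1/3}\big(\|f\|_6+\|g\|_6\big)\|f-g\|_6.
\end{equation}

\section{Overview of the proof of Theorem \ref{thm: main}}

\subsection{Quick review}
By \eqref{eq: mass}, the process
\[
m(t)=\int_0^tS(-s)(Gu)(s)\,dB_s
\]
is a continuous square integrable martingale in $L_x^2$. The Duhamel formula says that almost surely, for all $t\geq 0$,
\begin{equation}\label{eq: duhamel}
S(-t)u(t)=u_0-i\int_0^tS(-s)N(u)\,ds-\frac12\int_0^tS(-s)(G^2u)\,ds-im(t).
\end{equation}
In the manner of \cite{FX1,FZ}, we measure the last term by a maximal function,\footnote{The $L^6_x$ norm is lower semicontinuous on $L^2_x$ and $m$ is continuous. So the supremum may be taken over rational multiples of $t$, and $Z$ is jointly measurable in $(\omega,t)$.}
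\[
Z(t)=\sup_{0\le r\le t}\|S(t)m(r)\|_6 .
\]

Those papers bound such a function, with $L_x^\beta$ in place of $L^6_x$, by Burkholder's inequality and the dispersive estimate. In three dimensions this produces the kernel $|t-s|^{-3+6/\beta}$, which is locally integrable only for $\beta<3$. We integrate in $t$ first and apply \eqref{eq: str1}, so no kernel appears.

\subsection{Step 1: A pathwise bound}
The first step is deterministic. Although the equation is nonlinear and the data are large, both sides of the following bound are quadratic.

\begin{lemma}\label{lem: path}
Almost surely, for every $T<\infty$,
\begin{equation}\label{eq: path}
\int_0^T\|u(t)\|_6^2\,dt\lesssim_M1+\int_0^T\Big(Z(t)^2+\|(G^2u)(t)\|_{6/5}^2\Big)dt.
\end{equation}
\end{lemma}

\subsection{Step 2: The noise in mean square}
The second step bounds $Z$ by the quadratic variation of $m$.

\begin{lemma}\label{lem: noise}
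For every $T<\infty$,
\[
\E\int_0^TZ(t)^2\,dt\lesssim\E\int_0^T\|(Gu)(t)\|_2^2\,dt.
\]
\end{lemma}

\subsection{Step 3: The endpoint bound}
We have $\|Gu\|_2\le\|G\|_3\|u\|_6$, and $\|G(t)\|_3$ is small for large $t$. The two lemmas therefore combine into a closed estimate.

\begin{lemma}\label{lem: end}
Under either hypothesis of Theorem \ref{thm: main},
\[
\E\int_0^\infty\|u(t)\|_6^2\,dt\lesssim_{M,V,\gamma}1.
\]
\end{lemma}

This one bound makes each term of \eqref{eq: duhamel} converge. Section \ref{sec: path} contains the proof of Lemma \ref{lem: path}, and Section \ref{sec: end} contains the rest.

\section{Proof of Lemma \ref{lem: path}}\label{sec: path}

\subsection{Stability}
Let $K=K(M)$ be as in Theorem \ref{thm: dodson}.

\begin{proposition}\label{prop: stab}
There is $\delta=\delta(M)>0$ with the following property. Suppose that $u\in C([a,b];L_x^2)\cap X[a,b]$ satisfies $\|u(t)\|_2\le M$ and
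\begin{equation}\label{eq: pert}
u(t)=S(t-a)u(a)-i\int_a^tS(t-s)N(u)\,ds+z(t)
\end{equation}
on $[a,b]$. If $\|z\|_{X[a,b]}\le\delta$, then $\|u\|_{X[a,b]}\le K+1$.
\end{proposition}

\begin{proof}
Let $w$ be the solution in Theorem \ref{thm: dodson} with $w(a)=u(a)$. Set
\[
h(t)=\|u(t)-w(t)\|_6,\quad k(t)=\|u(t)\|_6+\|w(t)\|_6,\quad
\phi(t)=\Big(\delta^2+\int_a^th^2\,ds\Big)^{1/2}.
\]
Subtract the Duhamel formula for $w$ from \eqref{eq: pert}. By \eqref{eq: str2} with $(q',r')=(1,2)$ and by \eqref{eq: N}, there is $A=A(M)$ such that
\[
\phi(t)\le\delta+\|u-w\|_{X[a,t]}\le2\delta+A\int_a^tkh\,ds.
\]
The function $\phi$ is absolutely continuous with $\phi'=h^2/(2\phi)$, so
\[
Akh\le\frac{h^2}{4\phi}+A^2k^2\phi=\frac12\phi'+A^2k^2\phi.
\]
Inserting this and using $\phi(a)=\delta$, we get $\phi(t)\le3\delta+2A^2\int_a^tk^2\phi\,ds$. Since $k\le2\|w\|_6+h$, we also have $\|k\|_{L^2[a,t]}\le2K+\phi(t)$. Gronwall's inequality now gives\footnote{Gronwall inequalities for Lebesgue norms are a known tool in NLS stability theory; compare \cite{FXC}.}
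\[
\phi(t)\le3\delta\exp\big(2A^2(2K+\phi(t))^2\big),\qquad a\le t\le b.
\]
Take $\delta=\frac14\exp\big(-2A^2(2K+1)^2\big)$. Then $\phi$ never equals $1$. It is continuous and starts at $\delta<1$, so $\phi(b)<1$. Hence $\|u\|_{X[a,b]}\le\|w\|_{X[a,b]}+\phi(b)\le K+1$.
\end{proof}

\subsection{Concluding the proof of Lemma \ref{lem: path}}
Fix a path in $C_tL^2_x\cap L^2_{t,\mathrm{loc}}L^6_x$ for which \eqref{eq: mass} and \eqref{eq: duhamel} hold at all times. Write $R=Z^2+\|G^2u\|_{6/5}^2$. We may assume $\int_0^TR\,dt<\infty$.

Let $[a,b]\subset[0,T]$. Subtracting \eqref{eq: duhamel} at time $a$ from \eqref{eq: duhamel} at time $t$ and applying $S(t)$, we obtain \eqref{eq: pert} with
\[
z(t)=-iS(t)\big(m(t)-m(a)\big)-\frac12\int_a^tS(t-s)(G^2u)\,ds.
\]
The first term has $L_x^6$ norm at most $2Z(t)$. To the second we apply \eqref{eq: str2} with $(q',r')=(2,6/5)$. Thus, for an absolute constant $C_0$,
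\[
\|z\|_{X[a,b]}^2\le C_0\int_a^bR\,dt.
\]
Cut $[0,T]$ into at most $1+C_0\delta^{-2}\int_0^TR\,dt$ intervals, on each of which $C_0\int R\,dt\le\delta^2$.\footnote{The endpoints need not be stopping times, because \eqref{eq: duhamel} holds at all times on the fixed path.} Proposition \ref{prop: stab} applies on each interval. Summing,
\[
\int_0^T\|u\|_6^2\,dt\le(K+1)^2\Big(1+C_0\delta^{-2}\int_0^TR\,dt\Big),
\]
which is \eqref{eq: path}.\qed

\section{Proof of Lemma \ref{lem: noise}, Lemma \ref{lem: end} and the derivation of scattering}\label{sec: end}

\begin{proof}[Proof of Lemma \ref{lem: noise}]
For each fixed $t$, apply \eqref{eq: burk} to $\sigma(s)=S(t-s)(Gu)(s)$, whose integral over $[0,r]$ is $S(t)m(r)$. Then integrate in $t$ and use Tonelli's theorem and \eqref{eq: str1}:
\[
\E\int_0^TZ(t)^2\,dt\lesssim\E\int_0^T\!\!\int_s^T\|S(t-s)(Gu)(s)\|_6^2\,dt\,ds
\lesssim\E\int_0^T\|(Gu)(s)\|_2^2\,ds.\qedhere
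\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: end}]
By H\"older's inequality and \eqref{eq: mass}, at each time $t$,
\begin{equation}\label{eq: holder}
\|G^2u\|_{6/5}\le\|V\|_3\|Gu\|_2,\qquad
\|Gu\|_2\le\min\big\{M\|V\|_\infty,\ \langle t\rangle^{-\gamma}\|V\|_3\|u\|_6\big\}.
\end{equation}
Let $U(T)=\E\int_0^T\|u\|_6^2\,dt$. Take expectations in \eqref{eq: path}. By Lemma \ref{lem: noise} and the first inequality in \eqref{eq: holder},
\[
U(T)\le\Lambda\Big(1+\E\int_0^T\|Gu\|_2^2\,dt\Big),\qquad\Lambda=C(M)\big(1+\|V\|_3^2\big).
\]
In particular $U(T)$ is finite, since $\|Gu\|_2\le M\|V\|_\infty$.

Choose $T_0\ge0$ with $\Lambda\langle T_0\rangle^{-2\gamma}\|V\|_3^2\le\frac12$. This is always possible when $\gamma>0$. When $\gamma=0$ and $\|V\|_3$ is small in terms of $M$, take $T_0=0$. Using the first entry of the minimum in \eqref{eq: holder} for $t\le T_0$ and the second for $t>T_0$, we find
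\[
U(T)\le\Lambda\big(1+T_0M^2\|V\|_\infty^2\big)+\tfrac12U(T).
\]
Absorb the last term and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For admissible $(\alpha,\beta)$ with $\alpha<\infty$, H\"older's inequality and \eqref{eq: mass} give $\|u\|_\beta^\alpha\le M^{\alpha-2}\|u\|_6^2$. So \eqref{eq: bound} follows from Lemma \ref{lem: end}. The case $\alpha=\infty$ is \eqref{eq: mass}.

Next we check that the last three terms of \eqref{eq: duhamel} converge in $L_x^2$ almost surely as $t\to\infty$. By Lemma \ref{lem: end}, $\int_0^\infty\|u\|_6^2\,dt<\infty$ almost surely.
\begin{itemize}
\item By \eqref{eq: N} with $g=0$, $\|N(u)\|_2\lesssim M^{1/3}\|u\|_6^2$. So the first integral converges absolutely.
\item By \eqref{eq: holder}, $\|G^2u\|_{6/5}\le\|V\|_3^2\|u\|_6\in L^2_t(0,\infty)$. So the second integral is Cauchy, by \eqref{eq: str2}.
\item By the It\^o isometry and \eqref{eq: holder}, $\sup_t\E\|m(t)\|_2^2\le\|V\|_3^2\,\E\int_0^\infty\|u\|_6^2\,dt<\infty$. So $m$ converges, by the martingale convergence theorem in Hilbert space.
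\end{itemize}
Hence $S(-t)u(t)$ converges almost surely to some $u^+$, and $\|u^+\|_2\le M$ by \eqref{eq: mass}. As $S(t)$ is unitary, \eqref{eq: scatter} holds almost surely, and so in probability. The quantity in \eqref{eq: scatter} is at most $2M$, so dominated convergence gives the limit in every $L_\omega^\rho$ with $\rho<\infty$.
\end{proof}

\begin{remark}\label{rem: local}
The argument needs only the local theory of \eqref{eq: snls}. Let $u$ be the maximal solution on $[0,\tau)$, which conserves mass, and extend it by zero after the stopping time $\tau$. Lemma \ref{lem: noise} still holds, since its proof uses only progressive measurability and the mass bound.

Suppose $u$ is known to lie locally on $[0,\tau)$ in $L_t^\alpha L_x^\beta$ for just one admissible pair with $\alpha\le14/3$. Interpolating with the mass bound puts $u$ locally in $L_t^{14/3}L_x^{14/5}$, so $N(u)$ is locally in $L_t^2L_x^{6/5}$. Then \eqref{eq: duhamel}, the Strichartz estimates and Lemma \ref{lem: noise} put $u$ locally in $L_t^2L_x^6$. Thus \eqref{eq: path} holds for $T<\tau$, and for all $T$ by monotone convergence. Lemma \ref{lem: end} follows as before. In particular $u\in L_{t,x}^{10/3}([0,\tau)\times\R^3)$ almost surely, and the blow-up criterion of the local theory \cite[Section 2]{Zhang} gives $\tau=\infty$.
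\end{remark}

\end{document}
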